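\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{A Short Proof of Global Well-posedness for Keller--Segel Systems with Superlinear Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
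\maketitle

\begin{abstract}
Solutions of the deterministic Keller--Segel system may blow up. Chen and
Zhang recently proved that the pointwise It\^o noise
$\sigma_0u^r\,\mathrm dW_t$ excludes this in every dimension when $r>3/2$.
We give a simpler proof of their theorem, which treats the
parabolic--elliptic and fully parabolic systems together. The density is
bounded by a scalar submartingale, and a single linear inequality controls
the mean of this submartingale. Neither a nonexplosion argument for a
superlinear scalar equation nor a logarithmic estimate for the time
derivative of the signal is needed. The same inequality improves the known
tail bounds for the supremum of the density to the optimal order $1/R$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the chemotaxis model of Keller and Segel \cite{KS}, cells diffuse and
drift toward a chemical that they produce themselves. Solutions with small
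data are global \cite{NSY,WinklerSmall}, but in general the density can
become infinite in finite time; see \cite{WinklerBlow} for the fully
parabolic system in dimensions $d\ge3$. This paper concerns the stochastic
system
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm du=[\Delta u-\chi\diver(u\nabla v)]\dd t+\sigma_0u^r\dd W_t
 &\text{in }\D,\\
\tau\partial_tv=\Delta v-v+u&\text{in }\D,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\D,
\end{cases}
\end{equation}
where $\D\subset\R^d$ is smooth and bounded, $\chi,\sigma_0>0$, $\tau\ge0$,
and $W$ is a real Brownian motion.

Prevention of blow-up in chemotaxis by nonlinear noise was first obtained
for coefficients that involve a norm of the solution; see Wang, Li, and
Huang \cite{WLH} and the references there. For a pointwise coefficient, Chen
and Zhang \cite{CZheat} treated the semilinear heat equation by comparing
its truncations with scalar barriers. They then proved in
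\cite[Theorem~2.2]{CZ} that \eqref{eq:model} is globally well-posed for
$r>3/2$, and that $\sup_{t\le T}\|u(t)\|_\infty$ has polynomial tails of
every order $\lambda<1$. Theirs is the only proof that we know. Its barrier
solves
\[
\mathrm dU=(\chi U^2+a(t)U)\dd t+\sigma_0U^r\dd W_t,
\qquad a=\chi\tau\|(v_t)_-\|_\infty .
\]
This equation is first shown not to explode before $u$ does. For $\tau>0$,
the coefficient $a$ is then estimated by splitting the signal convolution at
a time scale that depends on the stopping level. The resulting logarithm is
carried through a Lyapunov estimate.

We prove the whole of that theorem more directly. We truncate the system at
height $L$ and let the chemotactic term enter the barrier as an
\emph{additive forcing}. Until the time $\rho$ at which it reaches $L$ (or
until $T$), our barrier satisfies
\[
\mathrm dU=f\dd t+\sigma_0U^r\dd W_t,\qquad f=\chi\|u\Delta v\|_\infty .
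\]
Its existence is immediate, and everything depends on the one number
$m=\E U(\rho)=U(0)+\E\int_0^\rho f\dd t$. The probability of reaching $L$ is
at most $m/L$. It\^o's formula gives $\E\int_0^\rho U^n\dd t\le Cm$ for some
$n>2$, because $r>3/2$. On the other hand, $f$ is quadratic in $u$, up to an
arbitrarily small power of a H\"older norm, and that norm is at most
polynomial in $L$. Young's inequality therefore gives
$m\le\frac12m+CL^{1-\lambda}$, which is the theorem. The argument replaces
the scalar nonexplosion step of \cite[Proposition~4.1]{CZ}, the logarithmic
estimates \cite[Lemmas~3.3 and~6.2]{CZ}, and the separate treatments of
$\tau=0$ and $\tau>0$. A few more lines show that $m$ is bounded in $L$,
which gives the new endpoint $\lambda=1$.

Three ideas are taken from \cite{CZheat,CZ}: a spatially constant barrier
driven by the same Brownian motion, a concave power as a Lyapunov function,
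and the observation that a polynomial H\"older bound is enough. Playing the
drift of a nonnegative semimartingale against its quadratic variation also
appears, for the $L^1$ norm, in Salins \cite{Salins}. The maximum principle
is proved by the method of Pardoux and Krylov \cite{Krylov}, and the
endpoint argument is modelled on Lenglart's inequality \cite{Lenglart}. No
result of \cite{CZheat,CZ} is used. We do not revisit the further results of
\cite{CZ} on $r=3/2$ and on extinction.

Section~\ref{sec:setting} contains the statements, and
Section~\ref{sec:local} the linear estimates and the truncated system. The
barrier is constructed in Section~\ref{sec:comparison}, and global
well-posedness is proved in Section~\ref{sec:global}.
Section~\ref{sec:sharp}, which is not needed for that proof, treats the
endpoint. Two standard arguments are written out in
Appendices~\ref{app:stoch} and~\ref{app:local}.

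\section{Main results}\label{sec:setting}
\subsection{Setting and solutions}
Fix $d\ge1$ and a bounded domain $\D\subset\R^d$ with $C^\infty$ boundary.
The Brownian motion $W$ is carried by a filtered probability space with the
usual conditions. Write $\CC=C(\overline\D)$, let $\Delta_N$ be the Neumann
Laplacian, and put
\[
S(t)=e^{t\Delta_N},\qquad K=(I-\Delta_N)^{-1},\qquad
S_\tau(t)=e^{-t/\tau}S(t/\tau)\quad(\tau>0).
\]
The data are deterministic and nonnegative: $u_0\in\CC$ and, if $\tau>0$,
$v_0\in C^2(\overline\D)$ with $\partial_\nu v_0=0$. The signal produced by
a continuous $\CC$-valued path $g$ is
\[
\V[g](t)=
\begin{cases}
Kg(t),&\tau=0,\\
S_\tau(t)v_0+\tau^{-1}\int_0^tS_\tau(t-s)g(s)\dd s,&\tau>0.
\end{cases}
\]

\begin{definition}\label{def:solution}
Let $\zeta>0$ be a stopping time. A nonnegative adapted process $u$ with
paths in $C([0,\zeta);\CC)$ is a \emph{local mild solution} if, with
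$v=\V[u]$,
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0-\chi\int_0^tS(t-s)\diver(u\nabla v)(s)\dd s
+\sigma_0\int_0^tS(t-s)u(s)^r\dd W_s
\end{equation}
up to each member of a sequence of bounded stopping times that are less than
$\zeta$ and increase to $\zeta$. It is \emph{global} if $\zeta=\infty$
almost surely.
\end{definition}

This is the solution concept of \cite{CZ}. The divergence is defined by
$\langle\diver F,\psi\rangle=-\int_\D F\cdot\nabla\psi\dd x$ for
$\psi\in H^1(\D)$. The stochastic integral is taken in $L^q(\D)$ for a fixed
$q>\max\{8,4d\}$, and we use its continuous version.

\subsection{Global well-posedness}
\begin{theorem}[Chen--Zhang]\label{thm:global}
Let $r>3/2$, $\chi,\sigma_0>0$, and $\tau\ge0$. Then \eqref{eq:model} has a
global nonnegative mild solution, and every local mild solution coincides
with it throughout its lifetime. If $\tau>0$, then $v\in C^1([0,T];\CC)$
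almost surely for every $T<\infty$. For all $T<\infty$ and
$\lambda\in(0,1)$,
\begin{equation}\label{eq:tail}
\Prob\Big(\sup_{0\le t\le T}\|u(t)\|_\infty\ge R\Big)
\le\frac{C_{T,\lambda}}{(1+R)^\lambda},\qquad R>0.
\end{equation}
\end{theorem}

Estimate \eqref{eq:tail} contains both tail bounds of
\cite[Theorem~2.2]{CZ}. The bound stated there for $\tau>0$ has the
additional factor $1+(1+\log R)^{(\lambda+2r-2)/(2r-3)}$.

\subsection{The optimal tail}
\begin{theorem}\label{thm:sharp}
Estimate \eqref{eq:tail} also holds for $\lambda=1$. If $u_0\not\equiv0$ and
$T$ is sufficiently large, its left-hand side is at least $c/R$ for some
$c>0$ and all large $R$.
\end{theorem}

\section{Preliminary estimates and the truncated system}\label{sec:local}
From now on $T<\infty$ is fixed, and
\[
\alpha=\tfrac14,\qquad\beta=\max\{2,r\},\qquad U_0=1+\|u_0\|_\infty .
\]
Constants $C$ may depend on $T$, the data, and the fixed parameters. They do
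not depend on the truncation level $L$ unless it appears as a subscript.

\subsection{Neumann semigroup estimates}
We use the following classical facts; see \cite[Section~3.1.5]{Lunardi} and
\cite[Lemma~1.3]{WinklerSmall}. On $\CC$ and on $L^q$, $S$ is a strongly
continuous analytic semigroup of positive contractions. The domain
$D(\Delta_N)$ in $\CC$ consists of the $w\in\bigcap_{p<\infty}W^{2,p}$ with
$\Delta w\in\CC$ and $\partial_\nu w=0$, and it embeds continuously in
$C^1(\overline\D)$. For $0<t\le T$ and $0<\varepsilon\le\alpha$,
\begin{align}
\|S(t)g\|_{C^\alpha}&\le Ct^{-1/4}\|g\|_q,&
\|S(t)\diver F\|_{C^\alpha}&\le Ct^{-3/4}\|F\|_q,\label{eq:heat-q}\\
\|S(t)g\|_{C^\alpha}&\le Ct^{-\alpha/2}\|g\|_\infty,&
\|\nabla S(t)g\|_\infty&\le Ct^{-1/2}\|g\|_\infty,\label{eq:heat-inf}\\
\|\Delta S(t)g\|_\infty&\le C_\varepsilon t^{-1+\varepsilon/2}
\|g\|_{C^\varepsilon}.\label{eq:heat-lap}
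\end{align}
In \eqref{eq:heat-q} we have used $\alpha/2+d/(2q)<1/4$. The same bounds
hold for $S_\tau$.

\subsection{Stochastic convolution}
\begin{lemma}\label{lem:conv}
Let $F$ and $G$ be predictable and belong to
$L^q(\Omega\times(0,T)\times\D)$. Then
\[
J(t)=\int_0^tS(t-s)\diver F(s)\dd s+\int_0^tS(t-s)G(s)\dd W_s
\]
has a version with paths in $C([0,T];C^\alpha)$, and
\[
\E\sup_{s\le t}\|J(s)\|_{C^\alpha}^q
\le C\,\E\int_0^t\big(\|F\|_q^q+\|G\|_q^q\big)\dd s,\qquad t\le T.
\]
\end{lemma}
The usual factorization proof is recalled in Appendix~\ref{app:stoch}.

\subsection{Signal estimates}
\begin{lemma}\label{lem:signal}
Let $g,\tilde g\in C([0,T];\CC)$, $v=\V[g]$, $\tilde v=\V[\tilde g]$, and
$t\le T$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\|\nabla v(t)\|_\infty\le C(1+\sup_{s\le t}\|g(s)\|_\infty)$ and
$\|\nabla(v-\tilde v)(t)\|_\infty\le C\sup_{s\le t}\|(g-\tilde g)(s)\|_\infty$.
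\item If $0<\varepsilon\le\alpha$ and the right-hand side below is finite,
then $v(s)\in D(\Delta_N)$ for almost every $s\le t$, and
\[
\int_0^t\|\Delta v\|_\infty^2\dd s
\le C_\varepsilon\Big(1+\int_0^t\|g\|_{C^\varepsilon}^2\dd s\Big).
\]
\item If $\tau>0$ and $g-S(\cdot)u_0\in C([0,T];C^\alpha)$, then
$v\in C^1([0,T];\CC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau=0$, the operator $K\colon\CC\to D(\Delta_N)\subset C^1$ is
bounded, which gives (i) and (ii). Let $\tau>0$. Since $v_0\in D(\Delta_N)$,
part (i) follows by integrating the gradient bound in \eqref{eq:heat-inf}.
Since $\Delta_N$ is closed,
\[
\Delta v(t)=S_\tau(t)\Delta v_0+\tau^{-1}\Lambda g(t),\qquad
\Lambda g(t)=\int_0^t\Delta S_\tau(t-s)g(s)\dd s,
\]
whenever the integral converges absolutely. The kernel in
\eqref{eq:heat-lap} is integrable, so Young's convolution inequality gives
(ii).

For the same reason, $\Lambda$ maps $C([0,T];C^\alpha)$ into
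$C([0,T];\CC)$. In particular, $\Lambda[S(\cdot)w]$ is continuous for
$w\in D(\Delta_N)$. By density it is continuous for every $w\in\CC$, because
\[
\|\Lambda[S(\cdot)w](t)\|_\infty
\le C\|w\|_\infty\int_0^t(t-s)^{-1+\alpha/2}s^{-\alpha/2}\dd s
\le C\|w\|_\infty .
\]
Under the hypothesis of (iii), $\Delta v$ is therefore continuous on
$[0,T]$, and so is $\tau v_t=\Delta v-v+g$.
\end{proof}

\subsection{The truncated system}
For $L\ge1$ let $\phi_L(z)=\min\{z_+,L\}$, where $z_+=\max\{z,0\}$. Consider
the mild form of
\begin{equation}\label{eq:trunc}
\mathrm du=[\Delta u-\chi\diver(\phi_L(u)\nabla v)]\dd t
+\sigma_0\phi_L(u)^r\dd W_t,\qquad v=\V[\phi_L(u)],\qquad u(0)=u_0.
\end{equation}

\begin{proposition}\label{prop:trunc}
Equation \eqref{eq:trunc} has a continuous adapted $\CC$-valued solution
$u_L$ on $[0,\infty)$. Any continuous adapted process that solves
\eqref{eq:trunc} up to a stopping time equals $u_L$ up to that time.
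Moreover, $u_L-S(\cdot)u_0\in C([0,T];C^\alpha)$ almost surely, and
\begin{equation}\label{eq:Q}
Q_L(t):=1+\sup_{s\le t}\|u_L(s)-S(s)u_0\|_{C^\alpha}
\quad\text{satisfies}\quad\E Q_L(T)^q\le CL^{\beta q}.
\end{equation}
\end{proposition}
This is a Picard iteration, carried out in Appendix~\ref{app:local}. By
\eqref{eq:heat-inf},
\begin{equation}\label{eq:holder}
\|u_L(t)\|_{C^\alpha}\le Ct^{-\alpha/2}Q_L(t),\qquad0<t\le T.
\end{equation}

\section{Scalar comparison}\label{sec:comparison}
The following maximum principle gives both positivity and the upper bound.

\begin{lemma}\label{lem:max}
Let $z\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1)$ be
adapted and solve
\[
\mathrm dz=(\Delta_Nz+b)\dd t+g\dd W_t,\qquad z(0)\le0,
\]
weakly, with $b,g\in L^2(\Omega\times(0,T)\times\D)$ predictable. If, for a
constant $k$, we have $b\le k|\nabla z|$ and $|g|\le kz$ almost everywhere
on $\{z>0\}$, then $z\le0$.
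\end{lemma}
\begin{proof}
For $\psi\in C^2(\R)$ with bounded $\psi''$, It\^o's formula in the triple
$H^1\subset L^2\subset(H^1)^*$ (see \cite{Pardoux} or
\cite[Theorem~3.1]{Krylov}) gives
\[
\E\int_\D\big[\psi(z(t))-\psi(z(0))\big]\dd x
=\E\int_0^t\!\!\int_\D
\big[\psi'(z)b+\psi''(z)\big(\tfrac12g^2-|\nabla z|^2\big)\big]\dd x\dd s .
\]
Take $\psi(0)=\psi'(0)=0$ and $\psi''(y)=2\min\{jy_+,1\}$, and let
$j\to\infty$. By dominated convergence,
\[
\E\|z_+(t)\|_2^2
=\E\int_0^t\!\!\int_{\{z>0\}}\big(2zb+g^2-2|\nabla z|^2\big)\dd x\dd s
\le\tfrac32k^2\int_0^t\E\|z_+(s)\|_2^2\dd s .
\]
Gronwall's inequality and continuity give $z_+=0$.
\end{proof}

Fix $L$ and write $u=u_L$, $\phi=\phi_L$, and $v=\V[\phi(u)]$. Define
\begin{equation}\label{eq:barrier}
f(t)=\chi\|\phi(u(t))\Delta v(t)\|_\infty,\qquad
U(t)=U_0+\int_0^tf\dd s+\sigma_0\int_0^t\phi(U)^r\dd W_s .
\end{equation}
The process $f$ is predictable, since $\Delta v=\lim_j\Delta S(1/j)v$. It
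belongs to $L^2(\Omega\times(0,T))$ by Lemma~\ref{lem:signal}(ii),
\eqref{eq:Q}, \eqref{eq:holder}, and the inequality
$\|\phi(u)\|_{C^\alpha}\le\|u\|_{C^\alpha}$. As $\phi^r$ is bounded and
Lipschitz, the equation for $U$ has a unique solution in
$L^2(\Omega;C([0,T]))$.

\begin{proposition}\label{prop:barrier}
Almost surely, $0\le u(t,x)\le U(t)$ on $[0,T]\times\overline\D$.
\end{proposition}
\begin{proof}
The flux $-\chi\phi(u)\nabla v$ and the noise coefficient in
\eqref{eq:trunc} are bounded. The linear heat equation with these two given
processes has a variational solution in $L^2(\Omega\times(0,T);H^1)$
\cite{Pardoux}. This solution is $u$, because their coefficients in a
Neumann eigenbasis solve the same scalar linear equations. Since
$v(t)\in D(\Delta_N)$ for almost every $t$, we may expand the divergence.
With $\phi'=\ind_{(0,L)}$, this gives
\[
\mathrm du=\big[\Delta_Nu-\chi\phi'(u)\nabla v\cdot\nabla u
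-\chi\phi(u)\Delta v\big]\dd t+\sigma_0\phi(u)^r\dd W_t .
\]
Lemma~\ref{lem:max} applies to $z=-u$, for which $b=g=0$ on $\{z>0\}$. It
also applies to $z=u-U$. Indeed, $\nabla z=\nabla u$, and the choice of $f$
and Lemma~\ref{lem:signal}(i) give
\begin{align*}
b&=-\chi\phi'(u)\nabla v\cdot\nabla z-\chi\phi(u)\Delta v-f
\le CL|\nabla z|,\\
|g|&=\sigma_0|\phi(u)^r-\phi(U)^r|\le\sigma_0rL^{r-1}|z|.\qedhere
\end{align*}
\end{proof}

\section{Global existence}\label{sec:global}
\subsection{The stopped estimate}
Let $L>U_0$, keep the notation of Section~\ref{sec:comparison}, and set
\begin{equation}\label{eq:m}
\rho=\inf\{t\le T:U(t)\ge L\}\wedge T,\qquad
m_L=\E U(\rho)=U_0+\E\int_0^\rho f\dd t .
\end{equation}
On $[0,\rho]$ we have $0\le u\le U\le L$, so the truncation is inactive
there. Also, $1\le m_L\le L$.

\begin{proposition}\label{prop:key}
For every $\delta\in(0,1]$, we have $m_L\le C_\delta\,\E Q_L(\rho)^\delta$.
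\end{proposition}
\begin{proof}
\emph{Step 1: the noise controls a power greater than two.}
Since $r>3/2$, we can fix $\mu\in(0,1)$ with $n:=\mu+2r-2>2$. The function
$(1+x)^\mu$ is positive on $[0,\infty)$, with derivative at most $1$.
It\^o's formula therefore gives
\[
\frac{\sigma_0^2\mu(1-\mu)}2\,\E\int_0^\rho(1+U)^{\mu-2}U^{2r}\dd t
\le(1+U_0)^\mu+\E\int_0^\rho f\dd t\le2m_L .
\]
As $(1+x)^n\le2^n+2^{2r}(1+x)^{\mu-2}x^{2r}$ for $x\ge0$, it follows that
\begin{equation}\label{eq:occupation}
\E\int_0^\rho(1+U)^n\dd t\le C_1m_L .
\end{equation}

\emph{Step 2: the forcing is almost quadratic.}
Put $\theta=\delta(n-2)/(2n)\in(0,1)$. The elementary interpolation
inequality for H\"older norms gives
\[
\|u\|_{C^{\theta\alpha}}
\le3\|u\|_\infty^{1-\theta}\|u\|_{C^\alpha}^\theta
\le3(1+U)\|u\|_{C^\alpha}^\theta .
\]
We use $f\le\chi(\|u\|_\infty^2+\|\Delta v\|_\infty^2)$ and
Lemma~\ref{lem:signal}(ii) with $\varepsilon=\theta\alpha$, and then Young's
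inequality with exponents $n/2$ and $n/(n-2)$:
\begin{align*}
\int_0^\rho f\dd t
&\le C_\delta+C_\delta\int_0^\rho(1+U)^2\|u\|_{C^\alpha}^{2\theta}\dd t\\
&\le C_\delta+\frac1{2C_1}\int_0^\rho(1+U)^n\dd t
+C_\delta\int_0^\rho\|u\|_{C^\alpha}^\delta\dd t .
\end{align*}
By \eqref{eq:holder}, the last integral is at most $CQ_L(\rho)^\delta$. Take
expectations and use \eqref{eq:m}, \eqref{eq:occupation}, and $Q_L\ge1$. We
obtain $m_L\le\frac12m_L+C_\delta\,\E Q_L(\rho)^\delta$, which proves the
claim because $m_L$ is finite.
\end{proof}

\subsection{Global existence and tail bounds}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
For $L>U_0$, let $\zeta_L=\inf\{t\ge0:\|u_L(t)\|_\infty\ge L\}$. By
Proposition~\ref{prop:barrier}, $U(\rho)=L$ on $\{\zeta_L\le T\}$.
Proposition~\ref{prop:key} with $\delta=(1-\lambda)/\beta$, together with
\eqref{eq:Q} and Jensen's inequality, gives
\begin{equation}\label{eq:exit}
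\Prob(\zeta_L\le T)\le\frac{m_L}L
\le\frac{C_\delta L^{\beta\delta}}L=\frac{C_\delta}{L^\lambda}.
\end{equation}

It remains to remove the truncation. On $[0,\zeta_L]$ we have
$0\le u_L\le L$, so $u_L$ solves both \eqref{eq:mild} and the truncated
equation of any level $L'>L$. By Proposition~\ref{prop:trunc}, $u_{L'}=u_L$
on $[0,\zeta_L]$, and hence $\zeta_L\le\zeta_{L'}$. Since $T$ is arbitrary,
\eqref{eq:exit} shows that $\zeta_L\uparrow\infty$ almost surely along the
integers. Setting $u=u_L$ on $[0,\zeta_L]$ defines a global nonnegative mild
solution, and $v=\V[u]$ is nonnegative.

Any local mild solution solves \eqref{eq:trunc} up to each of its localizing
times, as long as its norm has not reached $L$. It therefore equals $u_L$,
and hence $u$, up to that time. Letting $L\to\infty$ proves uniqueness. The
regularity of $v$ follows from Proposition~\ref{prop:trunc} and
Lemma~\ref{lem:signal}(iii), applied on each path with $L$ so large that
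$\zeta_L>T$. Finally, for $R>U_0$ the event in \eqref{eq:tail} is almost
surely $\{\zeta_R\le T\}$, so \eqref{eq:tail} follows from \eqref{eq:exit}.
The range $R\le U_0$ is covered by enlarging the constant.
\end{proof}

\section{The optimal tail}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: upper bound.}
By the first inequality in \eqref{eq:exit}, it suffices to bound $m_L$
uniformly in $L$. Let $U$ and $\rho$ belong to the level $L$, and let
$R>U_0$. On the event $\{\sup_{t\le\rho}U(t)<R\}$ we have $u_L=u=u_R$ on
$[0,\rho]$, so that $Q_L(\rho)\le Q_R(T)$. Doob's inequality for the
submartingale $U(\cdot\wedge\rho)$, Markov's inequality, and \eqref{eq:Q}
give
\[
\Prob\big(Q_L(\rho)>R^{\beta+1}\big)
\le\frac{m_L}R+\frac{\E Q_R(T)}{R^{\beta+1}}\le\frac{Cm_L}R .
\]
With $\eta=1/(2\beta+2)$, this says that
$\Prob(Q_L(\rho)^\eta>y)\le Cm_Ly^{-2}$ for $y>\sqrt{U_0}$. Hence
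$\E Q_L(\rho)^\eta\le Cm_L$. Proposition~\ref{prop:key} with $\delta=\eta/2$
now yields $m_L\le Cm_L^{1/2}$, that is, $m_L\le C$.

\emph{Step 2: lower bound.}
We use the mass $M(t)=\int_\D u(t)\dd x$, as in \cite{CZ}, and a familiar
property of strict local martingales \cite{ELY}. Integrating \eqref{eq:mild}
over $\D$ gives $\mathrm dM=\sigma_0\|u\|_r^r\dd W_t$, where
$\|u\|_r^r\ge|\D|^{1-r}M^r$. It\^o's formula for $(1+M)^{1/2}$ and
localization show that
\[
\E\int_0^\infty h(M(t))\dd t<\infty,\qquad h(x)=(1+x)^{-3/2}x^{2r}.
\]
For every $\kappa>0$ we have $x\le\kappa+C_\kappa h(x)$ on $[0,\infty)$, so
$\liminf_{t\to\infty}\E M(t)=0$. Since $M$ is a supermartingale and
$M(0)>0$, it follows that $\E M(T)<M(0)$ for all large $T$. For
$|\D|R>M(0)$, optional stopping at the time when $M$ reaches $|\D|R$ gives
\[
M(0)-\E M(T)\le|\D|R\;\Prob\Big(\sup_{t\le T}M(t)\ge|\D|R\Big)
\le|\D|R\;\Prob\Big(\sup_{t\le T}\|u(t)\|_\infty\ge R\Big).\qedhere
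\]
\end{proof}

\appendix
\section{Stochastic convolution}\label{app:stoch}
\begin{proof}[Proof of Lemma~\ref{lem:conv}]
By the factorization formula \cite{DKZ}, the stochastic term of $J$ equals
\[
\frac{\sin(3\pi/8)}\pi\int_0^t(t-s)^{-5/8}S(t-s)Y(s)\dd s,\qquad
Y(s)=\int_0^s(s-\ell)^{-3/8}S(s-\ell)G(\ell)\dd W_\ell .
\]
The Burkholder--Davis--Gundy inequality at each point of $\D$, followed by
the inequalities of Minkowski and Young, gives
\[
\E\int_0^t\|Y\|_q^q\dd s
\le C\,\E\int_0^t\Big(\int_0^s(s-\ell)^{-3/4}\|G(\ell)\|_q^2\dd\ell
\Big)^{q/2}\dd s
\le C\,\E\int_0^t\|G\|_q^q\dd s .
\]
Thus each term of $J$ is the convolution of a function in $L^q(0,T;L^q)$
with an operator kernel. By \eqref{eq:heat-q}, both kernels have norm
$O(t^{-7/8})$ from $L^q$ to $C^\alpha$. This bound lies in
$L^{q/(q-1)}(0,T)$ because $q>8$, so H\"older's inequality gives the
estimate. The convolutions are continuous in $C^\alpha$ for step functions,
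and hence in general by density.
\end{proof}

\section{Construction of the truncated solution}\label{app:local}
\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
For a continuous adapted $\CC$-valued process $w$, put
\[
F[w]=-\chi\phi_L(w)\nabla\V[\phi_L(w)],\qquad G[w]=\sigma_0\phi_L(w)^r .
\]
By Lemma~\ref{lem:signal}(i), both are bounded by $CL^\beta$ on $[0,T]$, and
\[
\|(F[w]-F[\tilde w])(t)\|_\infty+\|(G[w]-G[\tilde w])(t)\|_\infty
\le C_L\sup_{s\le t}\|(w-\tilde w)(s)\|_\infty .
\]
Let $\Gamma w=S(\cdot)u_0+J$, where $J$ is formed from $F[w]$ and $G[w]$. By
Lemma~\ref{lem:conv}, $\Gamma$ maps the adapted processes in
$L^q(\Omega;C([0,T];\CC))$ into themselves, and
\[
\E\sup_{s\le t}\|(\Gamma w-\Gamma\tilde w)(s)\|_\infty^q
\le C_L\int_0^t\E\sup_{\ell\le s}\|(w-\tilde w)(\ell)\|_\infty^q\dd s .
\]
Some power of $\Gamma$ is therefore a contraction, and we let $u_L$ be the
fixed point. Lemma~\ref{lem:conv} and the bound $CL^\beta$ give its H\"older
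regularity and \eqref{eq:Q}.

Suppose that $w$ solves \eqref{eq:trunc} up to a stopping time $\vartheta$.
Apply Lemma~\ref{lem:conv} to the bounded processes
$\ind_{[0,\vartheta]}(F[w]-F[u_L])$ and $\ind_{[0,\vartheta]}(G[w]-G[u_L])$.
By locality of the stochastic integral, the resulting $J$ equals $w-u_L$ on
$[0,\vartheta\wedge T]$. Hence
$e(t)=\E\sup_{s\le t\wedge\vartheta}\|(w-u_L)(s)\|_\infty^q$ is finite and
satisfies $e(t)\le C_L\int_0^te(s)\dd s$, so $e=0$. In particular, the
solutions for different $T$ agree, and they define $u_L$ on $[0,\infty)$.
\end{proof}

\end{document}
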